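# Nonlocal PDEs of mean-field BSDEs: gradient interactions without ellipticity, and the sharp uniqueness class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buckdahn, Li and Peng showed that a Markovian mean-field BSDE gives the unique viscosity solution of polynomial growth of a nonlocal PDE. Their driver is Lipschitz, is nondecreasing in the mean-field copy of $Y$, and does not involve the mean-field copy of $Z$. We prove existence, uniqueness and the Feynman–Kac formula for non-monotone drivers depending on the joint law of $(X,Y,Z)$. The driver may be quadratic in $Z$ and may grow arbitrarily fast in the law of $Z$. The diffusion is only Lipschitz and may degenerate arbitrarily. The key fact is that the solution, although not differentiable, has a continuous derivative along the noise at every point. For Lipschitz drivers we also find the exact growth threshold for uniqueness.

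## 1. Known results and what is new

Let $X$ be a McKean–Vlasov diffusion. Let $\sigma$ and $\mathcal A$ be its diffusion coefficient and generator after its law is frozen. Buckdahn, Li and Peng [BLP, Theorems 6.1 and 7.1] studied

$$\partial_tu+\mathcal Au+E\big[f\big(t,X_t,x,u(t,X_t),u(t,x),\sigma^\top Du(t,x)\big)\big]=0,\qquad u(T,\cdot)=g. \tag{1}$$

For $f(t,x',x,y',y,z)$ Lipschitz and nondecreasing in $y'$, they proved existence and comparison in the class $C_{\rm pol}$ of continuous functions of polynomial growth. They call this class optimal, because the expectation in (1) can be infinite in the larger class $|u|\le C\exp(A\log^2(2+|x|))$ used by Barles, Buckdahn and Pardoux [BBP].

The closest further results that I know are these.

* Hao, Hu, Tang and Wen [HHTW] extended the viscosity theory to drivers quadratic in $z$. In their PDE the law enters only through expectations, and they name general dependence on the law as a remaining challenge.
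* General dependence on the law is treated through classical solutions of master equations in [BLPR, CCD, Li]. This requires smooth coefficients.
* For BSDEs without mean-field terms and with nonsmooth data, Ma and Zhang [MZ] identified $Z$ with a continuous gradient under uniform ellipticity. J. Zhang [Zh] treated degenerate diffusions in dimension one, with $C^1$ forward coefficients and a driver affine in $z$. He allows discontinuous $g$, which we do not.

This paper adds three things.

1. **A larger class of equations.** The nonlocal term may be a nonlinear, non-monotone function of the joint law of $(X_t,u(t,X_t),\sigma^\top Du(t,X_t))$. Neither ellipticity nor differentiability of the data is assumed. Quadratic drivers are included.
2. **Regularity.** The derivative of $u$ along $\sigma$ exists everywhere before time $T$ and is continuous, so the nonlocal gradient term has a pointwise meaning. To my knowledge this is new even without mean-field terms.
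3. **The sharp uniqueness class.** For drivers Lipschitz in $z$, uniqueness holds under growth $\exp(\log|x|\;h(\log|x|))$ if $\int^\infty ds/h(s)=\infty$, among solutions whose nonlocal term is well defined in the sense of Section 2. It fails for a fixed equation of type (1) whenever the integral converges.

## 2. Setting and main theorem

Let $b:[0,T]\times\mathbb R^n\to\mathbb R^n$ and $\sigma:[0,T]\times\mathbb R^n\to\mathbb R^{n\times d}$ be continuous, and Lipschitz in $x$ uniformly in $t$. Let $B$ be a $d$-dimensional Brownian motion with augmented filtration $(\mathcal F_s)$. Let $X^{t,x}$ solve

$$dX_s=b(s,X_s)\,ds+\sigma(s,X_s)\,dB_s,\qquad X_t=x.$$

Fix $x_0$, and put $X=X^{0,x_0}$ and $\mathcal A=\frac12{\rm tr}(\sigma\sigma^\top D^2)+b\cdot D$. This covers the forward equation of [BLP], after freezing its law.

Fix $p\in[1,2]$. Let $\mathcal P_p$ be the space of laws on $\mathbb R^n\times\mathbb R\times\mathbb R^d$ with finite $p$-th moment, with the Wasserstein distance $W_p$. Write $\|\nu\|$, $\|\nu\|_y$ and $\|\nu\|_{x,z}$ for the $L^p(\nu)$ norms of $(x,y,z)$, $y$ and $(x,z)$.

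Let $g:\mathbb R^n\to\mathbb R$ be Lipschitz, and let $F:[0,T]\times\mathbb R^n\times\mathbb R\times\mathbb R^d\times\mathcal P_p\to\mathbb R$ be continuous. Fix $\kappa=0$ (the Lipschitz case) or $\kappa=1$ (the quadratic case). We assume that there are $K>0$ and a nondecreasing $\rho:[0,\infty)\to[0,\infty)$ such that the following hold for all arguments.

**(H1)**
$$\begin{aligned}&|F(t,x,y,z,\nu)-F(t,\bar x,\bar y,\bar z,\bar\nu)|\\&\quad\le(1+|z|+|\bar z|)^\kappa\Big[K\big(|x-\bar x|+|y-\bar y|+|z-\bar z|\big)+\rho\big(\|\nu\|\vee\|\bar\nu\|\big)W_p(\nu,\bar\nu)\Big].\end{aligned}$$

**(H2)** $|F(t,0,0,0,\nu)|\le K\|\nu\|_y+\rho(\|\nu\|_{x,z})$.

**(H3)** If $\kappa=1$, then $|g|\le K$ and one of the following holds:

* (a) $|F(t,x,0,0,\nu)|\le K(1+\|\nu\|_y)$;
* (b) $|F(t,x,y,0,\nu)-F(t,0,y,0,\nu)|\le K$.

Every globally Lipschitz $F$ is allowed with $\kappa=0$. In particular (1) is allowed, with $p=1$ and without monotonicity. An example with $\kappa=1$ and $p=2$ is

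$$F=\tfrac12|z|^2+\sin x_1-\int y'\,d\nu+\exp\Big(\int|z'|^2\,d\nu\Big).$$

Unbounded mixed terms such as $Z\cdot E[Z]$, studied at the BSDE level in [HZ], are not covered.

**The equation.** If $a\mapsto u(t,x+\sigma(t,x)a)$ is differentiable at $0\in\mathbb R^d$, denote its gradient there by $\nabla^\sigma u(t,x)$. This equals $\sigma^\top Du$ wherever $u(t,\cdot)$ is differentiable. Put

$$\Lambda_t[u]={\rm Law}\big(X_t,\,u(t,X_t),\,\nabla^\sigma u(t,X_t)\big).$$

We study

$$\partial_tu+\mathcal Au+F\big(t,x,u,\sigma^\top Du,\Lambda_t[u]\big)=0,\qquad u(T,\cdot)=g. \tag{E}$$

The full gradient cannot be used in $\Lambda_t[u]$. For example, take $\sigma=(1,0)^\top$, $b=0$, $F=0$, $g(x)=|x_2|$ and $x_0=0$. The solution $u=|x_2|$ is differentiable at no point of the support of $X_t$.

A *flow* is a bounded continuous map $[0,T)\to\mathcal P_p$. A continuous function $u$ on $[0,T]\times\mathbb R^n$ is *admissible* if $\nabla^\sigma u(t,X_t)$ exists a.s. for each $t<T$ and $\Lambda[u]$ is a flow. This makes $F(t,x,y,z,\Lambda_t[u])$ a well-defined continuous function.

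As in [BLP], $u$ is a *viscosity subsolution* if $u(T,\cdot)\le g$ and

$$\partial_t\varphi+\mathcal A\varphi+F\big(t,x,u,\sigma^\top D\varphi,\Lambda_t[u]\big)\ge0$$

at every local maximum of $u-\varphi$ in $(0,T)\times\mathbb R^n$, for all $\varphi\in C^{1,2}$. Supersolutions are defined symmetrically, and a solution is both. For admissible $u$ the inequalities extend to $t=0$ by the usual perturbation $\varepsilon/t$.

**Growth classes.** On any Euclidean space put $r(x)=\frac12\log(e^2+|x|^2)$. For nondecreasing $h:[1,\infty)\to[1,\infty)$ let

$$\mathcal T_h=\big\{u\in C([0,T]\times\mathbb R^n):\ |u(t,x)|\le Ce^{r(x)h(r(x))}\text{ for some }C\big\}.$$

The relevant condition on $h$ is

$$\int_1^\infty\frac{ds}{h(s)}=\infty. \tag{2}$$

Constant functions $h$ give $C_{\rm pol}$, and linear ones give the class of [BBP]. Condition (2) also allows, for instance, $h(s)=s\log(e+s)$.

If $\kappa=0$, let $\mathcal U=\mathcal T_h$ for any $h$ satisfying (2). If $\kappa=1$, let $\mathcal U$ be the bounded continuous functions.

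**Theorem.** *Assume (H1)–(H3).*

**(i) Existence and uniqueness.** *Equation (E) has exactly one admissible viscosity solution $u\in\mathcal U$.*

**(ii) Regularity.** *The function $u$ is Lipschitz in $x$, uniformly in $t$. The derivative $\nabla^\sigma u$ exists at every point of $[0,T)\times\mathbb R^n$, is continuous there, and satisfies $|\nabla^\sigma u|\le C(1+|x|)$.*

**(iii) Representation.** *The processes $Y^{t,x}_s=u(s,X^{t,x}_s)$ and $Z^{t,x}_s=\nabla^\sigma u(s,X^{t,x}_s)$ solve the mean-field BSDE*

$$-dY^{t,x}_s=F\big(s,X^{t,x}_s,Y^{t,x}_s,Z^{t,x}_s,{\rm Law}(X_s,Y^{0,x_0}_s,Z^{0,x_0}_s)\big)ds-Z^{t,x}_s\cdot dB_s,\qquad Y^{t,x}_T=g(X^{t,x}_T).$$

**(iv) Equations without gradient interaction.** *Suppose that $F$ depends on $\nu$ only through its $(x,y)$-marginal. Read (E) with $\Lambda^0_t[u]={\rm Law}(X_t,u(t,X_t),0)$, so that no differentiability is required. Then $u$ is the only viscosity solution in $\mathcal U$ with $\sup_{t<T}E|u(t,X_t)|^p<\infty$.*

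*Suppose in addition that $F(t,x,y,z,{\rm Law}(\xi,\zeta,0))$ is nondecreasing in the random variable $\zeta$. Then $u_1\le u_2$ for every subsolution $u_1\in\mathcal U$ and supersolution $u_2\in\mathcal U$ such that $\Lambda^0[u_1]$ and $\Lambda^0[u_2]$ are flows.*

**(v) Sharpness.** *If (2) fails, the equation of [BLP, Example 7.1],*

$$\partial_tu+\tfrac12x^2\partial_x^2u+\tfrac12x\,\partial_xu+E\big[u(t,e^{B_t})\big]=0,\qquad u(T,\cdot)=0, \tag{3}$$

*has a nonzero smooth admissible solution in $\mathcal T_h$, besides the zero solution.*

For $u\in C_{\rm pol}$ the curve $\Lambda^0[u]$ is always a flow. So the theorem contains Theorems 6.1 and 7.1 of [BLP].

The process $r(X_t)$ has bounded drift and diffusion coefficients, so $\sup_tE\,e^{\varepsilon r(X_t)^2}<\infty$ for some $\varepsilon>0$. Hence (iv) gives uniqueness for (1) among *all* continuous $u$ with $|u|\le Ce^{\varepsilon r^2}$. Thus $C_{\rm pol}$ is not optimal even among classes defined by growth alone.

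**Results used.** Besides standard SDE estimates and Girsanov's theorem, we use the following.

* *Lipschitz BSDEs* [PP, EPQ]. Let $f$ be continuous on $[0,T]\times\mathbb R^n\times\mathbb R\times\mathbb R^d$ and uniformly Lipschitz in $(x,y,z)$. The BSDE with driver $f(s,X^{t,x}_s,\cdot,\cdot)$ and terminal value $g(X_T^{t,x})$ has a unique square-integrable solution. It obeys the usual $L^2$ estimates and comparison theorem. Moreover $Y_s=u(s,X^{t,x}_s)$, where $u$ is a continuous viscosity solution, of linear growth, of equation $(L_f)$ in Section 4.
* *Viscosity solutions* [CIL]. We use their stability under locally uniform limits, and the parabolic theorem of sums (Theorem 8.3 there), whose conclusion is written out in the proof of Lemma 2.
* *Täcklind's non-uniqueness theorem* [T], stated in Section 7.

Constants $C$ may change from line to line. They may always depend on the fixed data $n,d,p,T,K,\rho,b,\sigma,g,x_0$.

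## 3. A maximum principle

Let $\beta$ and $\Sigma$ be a vector field and a matrix field on $[0,T]\times\mathbb R^m$, both of at most linear growth. Put $\mathcal B=\frac12{\rm tr}(\Sigma\Sigma^\top D^2)+\beta\cdot D$. For $C_0>0$ and positive $\varphi\in C^{1,2}$ define

$$\mathcal N\varphi=\partial_t\varphi+\mathcal B\varphi+C_0\Big(\varphi+\frac{|\Sigma^\top D\varphi|^2}{\varphi}\Big).$$

The operator $\mathcal N$ is positively homogeneous. By the Cauchy–Schwarz inequality it is also subadditive: $\mathcal N(\varphi_1+\varphi_2)\le\mathcal N\varphi_1+\mathcal N\varphi_2$.

**Lemma 1.** *Let $W\in C([0,T]\times\mathbb R^m)$ satisfy $W(T,\cdot)\le0$ and $W\le C_1e^{rh(r)}$, where $C_1>0$ and $h$ satisfies (2). Suppose $W$ is positive somewhere. Then there are a point of $(0,T)\times\mathbb R^m$ and a smooth positive function $\chi$ near it such that, at that point, $W-\chi$ has a local maximum equal to $0$ and $\mathcal N\chi<0$.*

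*Proof.* We assume that no such point exists and show that $W\le0$, by an iteration over growing balls in the manner of Täcklind.

The functions $\mathcal Br$ and $\Sigma^\top Dr$ are bounded. Hence there is $C_2>0$ such that $\mathcal N(e^{kr-C_2k^2t})\le0$ for all $k\ge1$. For $j\ge1$ put

$$R_j=4^j,\qquad k_j=2h(R_{j+1}),\qquad\tau_j=\frac{R_j}{2C_2k_j},\qquad S_j(t)=\max_{r\le R_j}W^+(t,\cdot).$$

Since $\int_{R_{j+1}}^{R_{j+2}}ds/h(s)\le48C_2\tau_j$, we have $\sum_j\tau_j=\infty$.

Fix $j$ and $s\in(0,T]$. On $Q=[0,s]\times\{r\le R_{j+1}\}$ define

$$\chi_0=C_1\exp\big(k_j(r-2R_j)+C_2k_j^2(s-t)\big)+e^{C_0(s-t)}S_{j+1}(s).$$

Then $\mathcal N\chi_0\le0$. Also $W\le\chi_0$ where $t=s$ or $r=R_{j+1}$.

Suppose that $\varepsilon:=\max_Q\,te^{-C_0(s-t)}(W-\chi_0)$ is positive. The maximum is then attained at an interior point of $Q$. At that point $\chi=\chi_0+\varepsilon e^{C_0(s-t)}/t$ touches $W$ from above, and $\mathcal N\chi\le-\varepsilon e^{C_0(s-t)}/t^2<0$. This was excluded, so $W\le\chi_0$ on $Q$.

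Restricting to $r\le R_j$ gives

$$S_j(t)\le C_1e^{-R_j}+e^{C_0(s-t)}S_{j+1}(s)\qquad\text{whenever }0\le s-t\le\tau_j.$$

Iterate this along $t_j=t$, $t_{i+1}=\min(T,t_i+\tau_i)$. The sequence reaches $T$ in finitely many steps, and every $S_i(T)$ is zero. Therefore

$$S_j(t)\le C_1e^{C_0T}\sum_{i\ge j}e^{-R_i}.$$

The left side is nondecreasing in $j$ and the right side tends to $0$. Hence $W\le0$. ∎

## 4. The local equation

Let $\mathcal G(M)$ be the set of continuous $f:[0,T)\times\mathbb R^n\times\mathbb R\times\mathbb R^d\to\mathbb R$ such that

$$|f(t,x,y,z)-f(t,\bar x,\bar y,\bar z)|\le K(1+|z|+|\bar z|)^\kappa\big(|x-\bar x|+|y-\bar y|+|z-\bar z|\big),$$

and such that $|f(t,0,0,0)|\le M$ if $\kappa=0$, or $\sup_x|f(t,x,0,0)|\le M$ if $\kappa=1$. Consider

$$\partial_tu+\mathcal Au+f(t,x,u,\sigma^\top Du)=0,\qquad u(T,\cdot)=g. \tag{$L_f$}$$

The next lemma gives comparison, a Lipschitz bound and stability at once.

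**Lemma 2.** *Let $f_1,f_2\in\mathcal G(M)$ satisfy $f_1-f_2\le\delta(t)(1+|z|)^\kappa$, where $\delta\ge0$ is bounded and continuous on $[0,T)$. Let $u_1\in\mathcal U$ be a subsolution of $(L_{f_1})$ and $u_2\in\mathcal U$ a supersolution of $(L_{f_2})$. Then*

$$u_1(t,x)-u_2(t,\bar x)\le L\Big(|x-\bar x|^2+\int_t^T\delta(s)^2ds\Big)^{1/2}.$$

*If $\kappa=0$, the constant $L$ depends only on the data. If $\kappa=1$, it also depends on $M$ and on a bound $N$ for $|u_1|$ and $|u_2|$.*

*Proof.* **Step 1: a structure inequality.** We pass to unknowns $U_i$ and drivers $\tilde f_i$ such that, for some $C_0$ and whenever $w=U-\bar U>0$,

$$\tilde f_1(t,x,U,z)-\tilde f_2(t,\bar x,\bar U,\bar z)\le C_0\Big(w+\frac{|x-\bar x|^2+\delta(t)^2+|z-\bar z|^2}{w}\Big). \tag{4}$$

If $\kappa=0$, take $U_i=u_i$ and $\tilde f_i=f_i$, and use Young's inequality.

If $\kappa=1$, we use a change of unknown of the type in Kobylanski [K]. For $y<N+1$ put

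$$\lambda=6K+2,\qquad A=1+e^{\lambda(N+1)},\qquad\omega(y)=A-e^{\lambda y}\in[1,A],\qquad\theta(y)=\int_0^y\frac{ds}{\omega(s)}.$$

The function $\theta$ is smooth and increasing. So $U_i=\theta(u_i)$ is a subsolution ($i=1$) or supersolution ($i=2$) for the driver

$$\tilde f_i(t,x,\theta(y),z)=\tfrac12\omega'(y)|z|^2+\frac{f_i(t,x,y,\omega(y)z)}{\omega(y)}.$$

The right side is Lipschitz in $y\in[-N,N]$. Its $y$-derivative is a.e. at most

$$\tfrac12\omega''|z|^2+\frac{K(1+2\omega|z|)(1+|\omega'||z|)}{\omega}+\frac{|\omega'|}{\omega^2}\big(M+KN+K\omega|z|+K\omega^2|z|^2\big).$$

Here the coefficient of $|z|^2$ is $\frac12\omega''+3K|\omega'|=-\lambda e^{\lambda y}$. So the derivative is at most $C-c|z|^2$ for some $c>0$.

Let $q=|x-\bar x|+\delta(t)+|z-\bar z|$ and $U,\bar U\in\theta([-N,N])$. Change first $U$ to $\bar U$, and then the other arguments. Since $1\le(\theta^{-1})'\le A$, the left side of (4) is at most

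$$(C-c|z|^2)w+C(1+|z|+q)q.$$

Now $C|z|q\le c|z|^2w+C^2q^2/(4cw)$, $q\le w+q^2/w$, and $w\le2N$. This proves (4).

**Step 2: a barrier.** On $\mathbb R^{2n}$ take

$$\beta=\begin{pmatrix}b(t,x)\\ b(t,\bar x)\end{pmatrix},\qquad\Sigma=\begin{pmatrix}\sigma(t,x)\\ \sigma(t,\bar x)\end{pmatrix},$$

and define $\mathcal N$ with the constant $C_0$ of (4). For $\varepsilon>0$ let

$$\ell=\Big(\varepsilon+|x-\bar x|^2+\int_t^T\delta^2\Big)^{1/2},\qquad\psi=L_0e^{\gamma(T-t)}\ell,\qquad L_0=\max(1,2C_0,{\rm Lip}\,g).$$

Since $b$ and $\sigma$ are Lipschitz, $|\mathcal B\ell|+|\Sigma^\top D\ell|\le C\ell$. Also $\partial_t\ell=-\delta^2/(2\ell)$. Hence $\mathcal N\psi\le(C-\gamma)\psi-C_0\delta^2/\ell$. As $\psi\ge\ell\ge|x-\bar x|$, we can choose $\gamma>0$, independently of $\varepsilon$ and $\delta$, so that

$$\mathcal N\psi+C_0\,\frac{|x-\bar x|^2+\delta^2}{\psi}\le0. \tag{5}$$

**Step 3: conclusion.** Suppose that $W=U_1(t,x)-U_2(t,\bar x)-\psi$ is positive somewhere. Lemma 1 applies to $W$, with $h=1$ if $\kappa=1$. It gives a point $(t,x,\bar x)$ at which $\varphi=\psi+\chi$ touches $U_1(t,x)-U_2(t,\bar x)$ from above and $\mathcal N\chi<0$.

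For each $\varepsilon'>0$, the parabolic theorem of sums gives elements of the closed semijets,

$$(a_1,D_x\varphi,H_1)\in\bar{\mathcal P}^{2,+}U_1(t,x),\qquad(a_2,-D_{\bar x}\varphi,H_2)\in\bar{\mathcal P}^{2,-}U_2(t,\bar x),$$

with $a_1-a_2=\partial_t\varphi$ and ${\rm diag}(H_1,-H_2)\le D^2\varphi+\varepsilon'(D^2\varphi)^2$. The one-sided bound on time derivatives required by that theorem holds after time reversal, because the drivers are locally bounded.

Put $z=\sigma(t,x)^\top D_x\varphi$ and $\bar z=-\sigma(t,\bar x)^\top D_{\bar x}\varphi$. Then $z-\bar z=\Sigma^\top D\varphi$, and $U_1-U_2=\varphi\ge\psi>0$ at the point. Subtract the two viscosity inequalities, let $\varepsilon'\to0$, and use (4), subadditivity and (5):

$$\begin{aligned}0&\le\partial_t\varphi+\mathcal B\varphi+\tilde f_1(t,x,U_1,z)-\tilde f_2(t,\bar x,U_2,\bar z)\\&\le\mathcal N\varphi+C_0\frac{|x-\bar x|^2+\delta^2}{\psi}\le\mathcal N\chi<0.\end{aligned}$$

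This is a contradiction, so $W\le0$. Let $\varepsilon\to0$. If $\kappa=1$, use also $u_1-u_2\le A(U_1-U_2)^+$. ∎

To control $Z$ we use an approximation familiar from numerical schemes for BSDEs. For $u$ continuous and $L$-Lipschitz in $x$, and $0<\tau\le T-t$, put

$$V_\tau u(t,x)=\frac1\tau E\big[u(t+\tau,X^{t,x}_{t+\tau})\,(B_{t+\tau}-B_t)\big].$$

The pair $(X^{t,x}_{t+\tau},B_{t+\tau}-B_t)$ is $L^2$-continuous in $(t,x)$. Hence $V_\tau u$ is continuous on $[0,T-\tau]\times\mathbb R^n$. Subtracting the constant $u(t+\tau,x)$ inside the expectation gives

$$|V_\tau u(t,x)|\le CL(1+|x|). \tag{6}$$

Suppose that $Y_s=u(s,X^{t,x}_s)$ satisfies $dY=-\alpha\,ds+Z\cdot dB$ with $\alpha,Z\in L^2(ds\otimes P)$. By the Markov property,

$$V_\tau u(s,X_s^{t,x})=\tau^{-1}E\big[(Y_{s+\tau}-Y_s)(B_{s+\tau}-B_s)\,\big|\,\mathcal F_s\big].$$

The Itô isometry and the Cauchy–Schwarz inequality then give

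$$\Big|V_\tau u(s,X^{t,x}_s)-\frac1\tau E\Big[\int_s^{s+\tau}Z\,\Big|\,\mathcal F_s\Big]\Big|^2\le d\,E\Big[\int_s^{s+\tau}\alpha^2\,\Big|\,\mathcal F_s\Big]. \tag{7}$$

By continuity of translations in $L^2$, it follows that for every $T'<T$,

$$V_\tau u(s,X^{t,x}_s)\to Z_s\quad\text{in }L^2((t,T')\times\Omega)\text{ as }\tau\to0. \tag{8}$$

**Lemma 3.** *For $f\in\mathcal G(M)$, equation $(L_f)$ has exactly one viscosity solution $u^f\in\mathcal U$. The following hold with constants depending only on $M$ and the data.*

*(a) The function $u^f$ is Lipschitz in $x$, and $|u^f|\le C(1+|x|)$. If $\kappa=1$, then*

$$|u^f(t,x)|\le e^{KT}\Big(K+\int_t^T\sup_{x'}|f(s,x',0,0)|\,ds\Big). \tag{9}$$

*(b) For every $(t,x)$ and every choice of driving Brownian motion, $Y_s=u^f(s,X^{t,x}_s)$ satisfies*

$$dY_s=-f(s,X^{t,x}_s,Y_s,Z_s)\,ds+Z_s\cdot dB_s$$

*for a progressively measurable $Z$ with $|Z_s|\le C(1+|X^{t,x}_s|)$.*

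*Proof.* Uniqueness follows from Lemma 2 with $\delta=0$.

Let $\pi_k$ be the projection onto the ball of radius $k$, and put $f_k(t,x,y,z)=f(t\wedge(T-T/k),x,y,\pi_kz)$. Each $f_k$ belongs to $\mathcal G(M)$, is continuous up to time $T$, and is uniformly Lipschitz. Let $u_k$ be the solution of $(L_{f_k})$ given by the Lipschitz BSDE theory. By Lemma 2 it does not depend on the choice of Brownian motion.

If $\kappa=0$, the standard BSDE estimate gives $|u_k|\le C(1+|x|)$ uniformly in $k$. If $\kappa=1$, compare the BSDE with the deterministic functions $\pm y$, where

$$-y'=Ky+\sup_x|f_k(t,x,0,0)|,\qquad y(T)=K.$$

This gives (9) for $(u_k,f_k)$. In both cases Lemma 2 now shows that the $u_k$ are Lipschitz in $x$, uniformly in $k$.

Let $(Y^k,Z^k)$ be the BSDE solution started from $(t,x)$. By (6) and (8), $|Z^k_s|\le C(1+|X^{t,x}_s|)$. Therefore

$$|f_k(s,X^{t,x}_s,Y^k_s,Z^k_s)|\le C(1+|X^{t,x}_s|^2). \tag{10}$$

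Taking expectations in the BSDE on $[t,s]$ gives $|u_k(t,x)-u_k(s,x)|\le C(1+|x|^2)\sqrt{s-t}$. By the Arzelà–Ascoli theorem, a subsequence converges locally uniformly on $[0,T]\times\mathbb R^n$. The limit $u^f$ satisfies (a), and it solves $(L_f)$ by stability.

Along this subsequence, Itô's formula, (10) and dominated convergence give

$$E\int_t^T|Z^k-Z^l|^2ds\le CE\int_t^T|Y^k-Y^l|\,(1+|X^{t,x}|^2)\,ds\to0.$$

Passing to the limit in the BSDE, again with (10), proves (b). ∎

## 5. Differentiability along the noise

Define the modulus

$$\eta_R(\tau)=\sqrt\tau+\sup\big\{|\sigma(s,x)-\sigma(s',x)|:\ |s-s'|\le\tau,\ |x|\le R\big\}.$$

It tends to $0$ as $\tau\to0$.

**Proposition 4.** *Let $f\in\mathcal G(M)$ and $u=u^f$. Then $\nabla^\sigma u$ exists and is continuous on $[0,T)\times\mathbb R^n$, and $|\nabla^\sigma u|\le C(1+|x|)$. In Lemma 3(b) we have $Z_s=\nabla^\sigma u(s,X^{t,x}_s)$ a.e. Moreover,*

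$$|\nabla^\sigma u(t,x)-V_\tau u(t,x)|\le C_R\,\eta_R(\tau)\qquad(|x|\le R,\ 0<\tau\le T-t). \tag{11}$$

*The constants depend on $f$ only through $M$.*

*Proof.* Fix $|x|\le R$, $0<\tau\le T-t$, and $a\in\mathbb R^d$ with $|a|\le1$. We first prove

$$\big|u(t,x+\sigma(t,x)a)-u(t,x)-a\cdot V_\tau u(t,x)\big|\le C\Big(|a|\,\eta_R(\tau)+\frac{|a|^2}{\sqrt\tau}\Big). \tag{12}$$

Here and in Steps 1–3, $C$ may depend on $R$ and $M$, but not on $t,x,\tau,a$.

The idea is to cancel the initial displacement by a shift of the Brownian motion, as in Bismut's method and in coupling by change of measure [ATW]. The displacement lies in the range of $\sigma(t,x)$, so no inverse of $\sigma$ is needed. The cancellation is only approximate, but that is enough because $u$ is Lipschitz.

Let $I=[t,t+\tau]$ and

$$\tilde B_s=B_s-\frac a\tau\big((s-t)^+\wedge\tau\big).$$

This is a Brownian motion under an equivalent measure, and it generates the same filtration. In this proof, $(X,Y,Z)$ denotes the processes of Lemma 3(b) for $B$ and the initial point $(t,x)$. Let $(\tilde X,\tilde Y,\tilde Z)$ be those for $\tilde B$ and $(t,x+\sigma(t,x)a)$. On $I$, under the original measure,

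$$\begin{aligned}d\tilde X&=\big(b(s,\tilde X)-\sigma(s,\tilde X)a/\tau\big)ds+\sigma(s,\tilde X)\,dB,\\ d\tilde Y&=-\big(f(s,\tilde X,\tilde Y,\tilde Z)+\tilde Z\cdot a/\tau\big)ds+\tilde Z\cdot dB,\end{aligned}$$

and $|\tilde Z|\le C(1+|\tilde X|)$. Write $\Delta$ for a quantity with a tilde minus the same quantity without it. All expectations below are under the original measure.

**Step 1: the forward processes.** Put

$$G=1+\sup_I(|X|+|\tilde X|),\qquad J=\sup_I|\Delta X|.$$

The extra drift is bounded by $C(1+|\tilde X|)/\tau$ on an interval of length $\tau$. So Gronwall's lemma gives $\|G\|_{L^4}\le C$. Next,

$$\Delta X_s=\sigma(t,x)a-\frac1\tau\int_t^s\sigma(s',\tilde X_{s'})a\,ds'+\int_t^s\Delta b\,ds'+\int_t^s\Delta\sigma\,dB.$$

The first two terms are bounded by $C|a|G$. The Burkholder and Gronwall inequalities therefore give $\|J\|_{L^4}\le C|a|$. In particular $\|\tilde X_s-x\|_{L^2}\le C(|a|+\sqrt\tau)$ on $I$.

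At $s=t+\tau$, the first two terms combine to $\tau^{-1}\int_I(\sigma(t,x)-\sigma(s',\tilde X_{s'}))a\,ds'$. The last two have $L^2$ norm at most $C|a|\sqrt\tau$. Hence

$$\|\Delta X_{t+\tau}\|_{L^2}\le C|a|\big(\eta_R(\tau)+|a|\big). \tag{13}$$

**Step 2: the backward processes.** Since $u$ is Lipschitz, $|\Delta Y|\le C|\Delta X|$. The bounds on $Z$ and $\tilde Z$ give $|\Delta f|\le CG(J+|\Delta Z|)$. By Itô's formula for $|\Delta Y|^2$,

$$\begin{aligned}E\int_I|\Delta Z|^2&\le E|\Delta Y_{t+\tau}|^2+2E\int_I|\Delta Y|\Big(|\Delta f|+\frac{|a||\tilde Z|}{\tau}\Big)\\&\le\frac12E\int_I|\Delta Z|^2+CE\big[G^2J^2+|a|GJ\big].\end{aligned}$$

Consequently,

$$E\int_I|\Delta Z|^2\le C|a|^2,\qquad E\int_I\big(|\Delta Z|+|\Delta f|\big)\le C|a|\sqrt\tau. \tag{14}$$

**Step 3: proof of (12).** Taking expectations in the equation for $\Delta Y$ gives

$$u(t,x+\sigma(t,x)a)-u(t,x)=E\Delta Y_{t+\tau}+E\int_I\Delta f+\frac a\tau\cdot E\int_I\Delta Z+\frac a\tau\cdot E\int_IZ.$$

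By (13) and (14), the first three terms on the right are bounded by the right side of (12). By (7) at $s=t$, the last term differs from $a\cdot V_\tau u(t,x)$ by at most $C|a|\sqrt\tau$. This proves (12).

**Step 4: conclusion.** Apply (12) with two values $\tau,\tau'$ and subtract. Divide by $|a|$ and let $a\to0$ along an arbitrary ray. This gives

$$|V_\tau u(t,x)-V_{\tau'}u(t,x)|\le C\big(\eta_R(\tau)+\eta_R(\tau')\big).$$

So the continuous functions $V_\tau u$ converge locally uniformly on $[0,T)\times\mathbb R^n$ to a continuous function $v$, with $|v-V_\tau u|\le C\eta_R(\tau)$. Taking $\tau=|a|$ in (12), for $0<|a|\le\min(1,T-t)$, we obtain

$$\big|u(t,x+\sigma(t,x)a)-u(t,x)-a\cdot v(t,x)\big|\le C|a|\,\eta_R(|a|).$$

Thus $\nabla^\sigma u=v$ everywhere, and (11) holds. The growth bound follows from (6), and the formula for $Z$ from (8). ∎

## 6. Proof of parts (i)–(iv)

We freeze the nonlocal term. Hamadène and Morlais [HM] used this device to remove a monotonicity condition for equations with jumps.

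For a flow $\nu$, put $f^\nu(t,x,y,z)=F(t,x,y,z,\nu_t)$. By (H1)–(H3), $f^\nu\in\mathcal G(M)$ with $M$ depending only on a bound for $\sup_t\|\nu_t\|$. Put

$$u^\nu=u^{f^\nu},\qquad\Gamma\nu=\Lambda[u^\nu].$$

The functions $u^\nu$ and $\nabla^\sigma u^\nu$ are continuous and of linear growth. So $\Gamma\nu$ is again a flow, by dominated convergence.

If $\Gamma\nu=\nu$, then $u^\nu$ is an admissible solution of (E). It satisfies (ii) and (iii) by Lemma 3 and Proposition 4.

Conversely, let $u\in\mathcal U$ be an admissible solution and put $\nu=\Lambda[u]$. Then $u$ solves $(L_{f^\nu})$, so $u=u^\nu$ and $\Gamma\nu=\nu$.

Hence (i)–(iii) follow once we show that $\Gamma$ has exactly one fixed point.

### Step 1: a contraction estimate and uniqueness

For $\gamma\ge1$ let $|\phi|_\gamma^2=\int_0^Te^{\gamma t}\phi(t)^2dt$. Then $D_\gamma(\nu,\bar\nu)=|W_p(\nu_\cdot,\bar\nu_\cdot)|_\gamma$ is a metric on flows.

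Let $\nu,\bar\nu$ be flows bounded by $R_0$. Constants in this step depend on $R_0$ but not on $\gamma$. Put

$$\delta(t)=W_p(\nu_t,\bar\nu_t),\qquad m(t)=\sup_x|u^\nu(t,x)-u^{\bar\nu}(t,x)|.$$

By (H1), $|f^\nu-f^{\bar\nu}|\le2\rho(R_0)\delta(t)(1+|z|)^\kappa$. Lemma 2 gives

$$m(t)^2\le C\int_t^T\delta^2,\qquad\text{and hence}\qquad|m|_\gamma^2\le\frac C\gamma|\delta|_\gamma^2. \tag{15}$$

Let $\Delta Y,\Delta Z$ be the differences of the two BSDE solutions started from $(0,x_0)$. Then $|\Delta Y_t|\le m(t)$ and $\Delta Y_T=0$. Along the solutions, the drivers differ by at most $C(1+|X_t|)(m+|\Delta Z|+\delta)$. Itô's formula for $e^{\gamma t}|\Delta Y_t|^2$ gives

$$E\int_0^Te^{\gamma t}|\Delta Z|^2dt\le CE\int_0^Te^{\gamma t}\,m\,(1+|X_t|)\,(m+|\Delta Z|+\delta)\,dt.$$

By Young's inequality and (15),

$$E\int_0^Te^{\gamma t}|\Delta Z|^2dt\le C\big(|m|_\gamma^2+|m|_\gamma|\delta|_\gamma\big)\le C\gamma^{-1/2}|\delta|_\gamma^2.$$

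Since $p\le2$, we have $W_p((\Gamma\nu)_t,(\Gamma\bar\nu)_t)^2\le m(t)^2+E|\Delta Z_t|^2$ for a.e. $t$. Therefore, for $\gamma=\gamma(R_0)$ large,

$$D_\gamma(\Gamma\nu,\Gamma\bar\nu)\le\tfrac12D_\gamma(\nu,\bar\nu). \tag{16}$$

Any two fixed points have a common bound $R_0$, so they coincide.

### Step 2: the iterates stay bounded

Let $\nu^0_t$ be the Dirac mass at the origin, and let $\nu^{k+1}=\Gamma\nu^k$. We find constants $A_1,A_2$ such that $\Gamma$ preserves the conditions

$$\|\nu_t\|_{x,z}\le A_1,\qquad\|\nu_t\|_y\le A_2e^{A_2(T-t)}\qquad(0\le t<T). \tag{17}$$

For the second condition it is enough to show that (17) implies

$$\|(\Gamma\nu)_t\|_y\le A_2\Big(1+\int_t^T\|\nu_s\|_y\,ds\Big). \tag{18}$$

*Case 1: $\kappa=1$ and (H3a) holds.* Estimate (9) gives (18) for every flow, with $A_2$ depending only on $K$ and $T$. The second condition in (17) then gives $f^\nu\in\mathcal G(M)$ for a fixed $M$. Proposition 4 supplies $A_1$.

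*Case 2: $\kappa=0$, or $\kappa=1$ and (H3b) holds.* Let $y^\nu$ solve the ordinary differential equation

$$-\dot y=F(t,0,y,0,\nu_t),\qquad y(T)=0.$$

Then $u^\nu-y^\nu\in\mathcal U$ solves the local equation with driver

$$f^\nu(t,x,y+y^\nu(t),z)-f^\nu(t,0,y^\nu(t),0).$$

This driver belongs to $\mathcal G(K)$ for every flow $\nu$. By Lemma 3 and Proposition 4,

$$|u^\nu-y^\nu|+|\nabla^\sigma u^\nu|\le C(1+|x|),$$

with $C$ independent of $\nu$. This supplies $A_1$. If $\nu$ satisfies the first condition in (17), then (H2) and Gronwall's lemma give

$$\|(\Gamma\nu)_t\|_y\le C+|y^\nu(t)|\le C+e^{KT}\int_t^T\big(K\|\nu_s\|_y+\rho(A_1)\big)ds.$$

This is (18) for a suitable $A_2$.

In both cases, all the $\nu^k$ are bounded by one constant $R_0$.

### Step 3: convergence to a flow

By (16), $D_\gamma(\nu^{k+1},\nu^k)\le C2^{-k}$. The space of flows is not complete for $D_\gamma$, so we must show that the limit is continuous in time.

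By (15), the functions $u_k=u^{\nu^k}$ are uniformly Cauchy. By (11), for $|x|\le R$ and $t\le T-\tau$,

$$|\nabla^\sigma u_k-\nabla^\sigma u_l|(t,x)\le2C_R\,\eta_R(\tau)+\sqrt{d/\tau}\;\|u_k-u_l\|_\infty.$$

Let $k,l\to\infty$ and then $\tau\to0$. We see that $(u_k,\nabla^\sigma u_k)$ converges locally uniformly on $[0,T)\times\mathbb R^n$ to a continuous pair $(u,v)$. All these functions share one linear growth bound.

Hence $\nu_t={\rm Law}(X_t,u(t,X_t),v(t,X_t))$ is a flow bounded by $R_0$, and $D_\gamma(\nu^k,\nu)\to0$ by dominated convergence. Now (16) gives $\Gamma\nu=\nu$. This proves (i)–(iii).

### Step 4: proof of (iv)

Let $\bar u\in\mathcal U$ be a viscosity solution with $\sup_{t<T}E|\bar u(t,X_t)|^p<\infty$. We first show that $\bar u$ has at most linear growth. Only the case $\kappa=0$ needs proof. In that case

$$|F(t,x,y,z,\Lambda^0_t[\bar u])|\le C_3\big(\sqrt{1+|x|^2}+|y|+|z|\big)$$

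for some $C_3$. Define $\mathcal N$ on $\mathbb R^n$ with $\mathcal B=\mathcal A$ and $C_0=3C_3$. Let $\psi=A_3e^{\gamma(T-t)}\sqrt{1+|x|^2}$, with $A_3\ge1$ and $\gamma>0$ so large that $\psi(T,\cdot)\ge|g|$ and $\mathcal N\psi\le0$.

Suppose $\bar u-\psi$ is positive somewhere. Lemma 1 gives a smooth $\varphi=\psi+\chi$ touching $\bar u$ from above at a point where $\mathcal N\chi<0$. At that point $\bar u=\varphi\ge\sqrt{1+|x|^2}$, so

$$0\le\partial_t\varphi+\mathcal A\varphi+C_3\big(2\varphi+|\sigma^\top D\varphi|\big)\le\mathcal N\varphi\le\mathcal N\psi+\mathcal N\chi<0.$$

This is impossible, so $\bar u\le\psi$. The same argument gives $-\bar u\le\psi$.

It follows that $\bar\nu=\Lambda^0[\bar u]$ is a flow, and $\bar u=u^{\bar\nu}$ by Lemma 3. Then $\Lambda[\bar u]=\Gamma\bar\nu$ is a flow with the same $(x,y)$-marginals as $\bar\nu$. Thus $\bar u$ is an admissible solution of (E), and $\bar u=u$ by (i).

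For the comparison statement, put $\mu^i=\Lambda^0[u_i]$. Lemma 2 gives $u_1\le u^{\mu^1}$ and $u^{\mu^2}\le u_2$. So $(u_1-u_2)^+$ has at most linear growth, and

$$\delta(t)=\|(u_1-u_2)^+(t,X_t)\|_{L^p}$$

is bounded and continuous. By monotonicity, replacing $u_1(t,X_t)$ with $(u_1\vee u_2)(t,X_t)$ in $\mu^1_t$ can only increase $F$. Hence (H1) gives $f^{\mu^1}-f^{\mu^2}\le C\delta(t)(1+|z|)^\kappa$. By Lemma 2,

$$(u_1-u_2)(t,x)\le(u^{\mu^1}-u^{\mu^2})(t,x)\le C\Big(\int_t^T\delta^2\Big)^{1/2}.$$

Therefore $\delta(t)^2\le C\int_t^T\delta^2$. Gronwall's lemma gives $\delta=0$, and the last display then gives $u_1\le u_2$. ∎

## 7. Proof of part (v)

Equation (3) is (E) with $n=d=1$, $\sigma=x$, $b=x/2$, $x_0=1$, $g=0$ and $F=\int y'\,d\nu$. Here $X_t=e^{B_t}>0$.

We use the following theorem of Täcklind [T]. If $h$ is positive and nondecreasing and $\int_1^\infty ds/h(s)<\infty$, there is a nonzero $V\in C^\infty([0,T]\times\mathbb R)$ such that

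$$\partial_sV=\tfrac12\partial_\xi^2V,\qquad V(0,\cdot)=0,\qquad|V(s,\xi)|\le Ce^{|\xi|h(|\xi|)}\quad(|\xi|\ge1).$$

We first make this solution decay on one side. Let $\zeta$ be a smooth function equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. The function $(\partial_s-\frac12\partial_\xi^2)(\zeta V)$ is smooth and supported in $0\le\xi\le1$. Let $H$ be the solution of the heat equation with this source and zero initial value, given by Duhamel's formula. Then $H$ and each of its derivatives are $O(e^{-c\xi^2})$ for some $c>0$, uniformly in $s\in[0,T]$.

The functions

$$V_+=\zeta V-H,\qquad V_-=(1-\zeta)V+H$$

solve the homogeneous heat equation with zero initial value, and they obey the same growth bound as $V$. Their sum is $V$, so at least one of them is nonzero. Take $\hat V=V_+$ if it is nonzero, and $\hat V(s,\xi)=V_-(s,-\xi)$ otherwise. Then $\hat V$ and all its derivatives have Gaussian decay as $\xi\to-\infty$.

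Define

$$u(t,x)=\begin{cases}\hat V(T-t,\log|x|),&x<0,\\ 0,&x\ge0.\end{cases}$$

The Gaussian decay makes $u$ smooth across $x=0$. The function $u$ is nonzero, belongs to $\mathcal T_h$, vanishes at $t=T$, and satisfies $\partial_tu+\frac12(x\partial_x)^2u=0$.

Since $X_t>0$, we have $\Lambda_t[u]={\rm Law}(X_t,0,0)$. So $u$ is admissible and $E[u(t,X_t)]=0$. Hence $u$ solves (3). ∎
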